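# Exact low-disorder limit of excitonic absorption in molecular aggregates with random transition dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact low-disorder form of the $J$ band of a molecular chain with random excitation energies and random magnitudes and orientations of the transition dipoles. The rescaled average Green's tensor is proved to converge to that of a particle in white noise. All three types of disorder enter through one explicit parameter. The proof covers short-range tensorial couplings and the full dipole-dipole coupling. The exact parameter contains two terms missing from the known coherent-potential (CPA) formula, and the linewidth predicted by that formula can be wrong by an arbitrarily large factor. We obtain the entire line shape and express the band-edge coherence length through the ground state of a quartic oscillator.

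## I. INTRODUCTION

The narrow absorption band of a $J$ aggregate comes from excitons that average the static disorder over many molecules [2]. For random site energies of strength $\Delta$, scaling arguments [3] and the CPA [4] give a linewidth of order $\Delta^{4/3}$. The associated length is of order $\Delta^{-2/3}$. Such estimates have been extended to dipolar coupling, where logarithms appear [5], and to positional disorder, where fluctuations of second order control the width [6].

Balagurov, La Rocca and Agranovich [1] included random transition dipoles. Using a tensorial CPA, they obtained the same power laws with a combined disorder parameter. Their derivation is a single-site approximation. It also requires a reflection symmetry of the disorder and a finite effective mass, which excludes the true dipolar coupling.

Exact results exist for simpler models. Halperin [7] found the spectral density of a particle in white noise. The density of states and the Lyapunov exponent near a band edge are known for nearest-neighbor chains [8,9], and an operator limit has been proved for finite chains with diagonal disorder [10]. These works do not give the optical response of an infinite chain with random dipoles or long-range coupling.

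Here we solve that problem at low disorder, without a single-site approximation. The exponents $4/3$ and $-2/3$ and the white-noise spectral density are known. The new results are the limit theorem for the Green's tensor and the exact disorder parameter, from which the prefactors of the linewidth and coherence length follow.

Section II defines the model and the disorder parameter. The limit is stated and proved in Sec. III and evaluated in Sec. IV. Section V treats specific types of disorder.

## II. BASIC FORMALISM

### A. Model

The one-exciton Hamiltonian of the infinite chain is

$$H_{nm}=\epsilon_n\delta_{nm}+p_n\cdot\vartheta_{n-m}\,p_m. \tag{1}$$

The tensors $\vartheta_s=\vartheta_{-s}$ are real and symmetric, and $\vartheta_0=0$. The pairs $(\epsilon_n,p_n)$ are independent and identically distributed, with arbitrary correlations within a pair. Low disorder means a sequence of distributions for which $(\epsilon_n,p_n)\to(0,p)$ uniformly. Gaussian tails are included in Appendix A.

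Put $\hat\vartheta(k)=\sum_s\vartheta_se^{-iks}$ and $\Omega(k)=p\cdot[\hat\vartheta(k)-\hat\vartheta(0)]p$. Let $\tau_s=\|\vartheta_s\|$ for $s\neq0$, and $\tau_0=1$. We treat two classes of $J$ aggregates.

**(a) Short-range coupling.** Here $\sum_s s^2\tau_s<\infty$, the only minimum of $\Omega$ is at $k=0$, and $J=\Omega''(0)>0$.

**(b) Dipolar coupling.** Here $\vartheta_s=M/|s|^3$ with $J_d=-p\cdot Mp>0$, so that $\Omega(k)\simeq J_dk^2\ln(1/|k|)$.

The sign $\simeq$ means that the ratio tends to one. Angular brackets denote the disorder average. Constants $C,c_0>0$ do not depend on the disorder strength.

### B. Green's tensor and coherence length

With $G=(\omega-H)^{-1}$, define as in Ref. [1]

$$\Gamma_{nm}=p_nG_{nm}p_m^T,\qquad \bar\Gamma_k(\omega)=\sum_me^{ikm}\langle\Gamma_{0m}\rangle. \tag{2}$$

The absorption per molecule is proportional to $-\operatorname{Im}\bar\Gamma_0(\omega+i0)$.

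Since $\sum_s|s|\tau_s<\infty$, the commutator of $H$ with the position operator is bounded. Hence $\sum_mm^2|G_{0m}|^2$ is bounded at fixed $\operatorname{Im}\omega>0$, and the sum in (2) converges absolutely. Therefore $\bar\Gamma_k$ is the limit of $\langle(f,\Gamma f)\rangle/\|f\|^2$, where $f_n=e^{ikn}$ is restricted to a growing interval.

The coherence length is $N=1/\operatorname{Im}\xi$, where the averaged Green's tensor decays as $e^{i\xi|m|}$. We apply this definition to the limiting spatial profile. Thus the low-disorder limit is taken before the limit of large separation.

### C. Effective disorder strength

Fix a vector $w$ with $w\cdot p=1$, and split each dipole into an amplitude and a direction:

$$p_n=\alpha_n(e+r_n),\qquad \alpha_n=w\cdot p_n,\qquad e=\langle p_n/\alpha_n\rangle. \tag{3}$$

Then $\langle r_n\rangle=0$. Define

$$u_n=\frac{\epsilon_n-\zeta}{\alpha_n^2}+e\cdot\hat\vartheta(0)e, \tag{4}$$

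and fix the renormalized band edge $\zeta$ by $\langle u_n\rangle=0$. Factoring out $A=\operatorname{diag}(\alpha_n)$, in the manner of Shiba [11], gives the identity

$$H-\zeta=A(K+V)A, \tag{5}$$

$$V_{nm}=u_n\delta_{nm}+(r_n+r_m)\cdot\vartheta_{n-m}e+r_n\cdot\vartheta_{n-m}r_m .$$

The operator $K$ is translation invariant, with dispersion $e\cdot[\hat\vartheta(k)-\hat\vartheta(0)]e$, and $\langle V\rangle=0$.

The disorder parameter is the variance per site of $\sum_{nm}V_{nm}$. With $c=\langle r_nr_n^T\rangle$, it equals

$$\boxed{\;\Delta^2=\Big\langle\big[u_n+2r_n\cdot\hat\vartheta(0)e\big]^2\Big\rangle+2\sum_{s\ne0}\operatorname{tr}(\vartheta_sc\,\vartheta_sc).\;} \tag{6}$$

The corresponding length and energy scales are

$$\ell=\Big(\frac{J^2}{2\Delta^2}\Big)^{1/3},\qquad \eta=\Big(\frac{\Delta^4}{2J}\Big)^{1/3}. \tag{7}$$

In class (b), $J$ in these formulas stands for $\tfrac43J_d\ln(J_d/\Delta)$. We round $\ell$ to an integer. In both classes $\eta\simeq\Omega(1/\ell)$ and $\Delta^2\simeq2\eta^2\ell$.

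## III. LOW-DISORDER LIMIT

### A. General

Assume $\Delta>0$ and

$$\langle V_{nm}^2\rangle\le C\Delta^2\tau_{n-m}^2,\qquad |V_{nm}|\le\delta\,\tau_{n-m},\quad \delta=o(\Delta\sqrt\ell). \tag{8}$$

The first condition is verified in Sec. V, both for the symmetry class of Ref. [1] and for generic disorder. The second limits the tails of the distribution.

**Main result.** *For every real $\kappa$ and $\operatorname{Im}z>0$,*

$$\eta\,\bar\Gamma_{\kappa/\ell}(\zeta+\eta z)\;\longrightarrow\;pp^T\,F(\kappa,z), \tag{9}$$

*where*

$$F(\kappa,z)=2e^{-i\pi/3}\int_0^\infty\varphi_a\,\mathcal L_a\big(\mathcal L_a^2+e^{2\pi i/3}\kappa^2\big)^{-1}\varphi_a\,dt, \tag{10}$$

$$a=e^{-i\pi/3}z,\qquad \varphi_a(t)=\frac{\operatorname{Ai}(t+a)}{\operatorname{Ai}(a)},\qquad \mathcal L_a=-\partial_t\,t\,\partial_t+t^2+at. \tag{11}$$

The operator $\mathcal L_a$ acts in $L^2(0,\infty)$, with regularity imposed at $t=0$.

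We first remove the amplitudes, then reduce the chain to a segment of length proportional to $\ell$, and finally apply a central limit theorem on that segment. The limit is identified in Sec. IV.

Three properties of the coupling follow directly from (a) or (b). In the second case one uses that $\Omega(k)$ is comparable to $k^2\ln(2\pi/|k|)$. First,

$$\Omega(\kappa/\ell)/\eta\to\kappa^2\ \text{locally uniformly},\qquad \Omega(\kappa/\ell)/\eta\ge c_0|\kappa|^{3/2}\quad(1\le|\kappa|\le\pi\ell). \tag{12}$$

The other two, for $R=L\ell$ with $1\le L\le\ell$, are

$$\sum_s\tau_s(1-\cos ks)\le C\,\Omega(k),\qquad Q\equiv\sum_{s\ge1}\tau_s\min\Big(\frac{s^2}{R^2},1\Big)\le\frac{C\eta}{L^2}. \tag{13}$$

By (13) and $e\to p$, the ratio of the dispersion of $K$ to $\Omega$ tends uniformly to one. We therefore denote both by $\Omega$.

We also need a variance bound. Let $|h_{nm}|\le1$ vanish unless $|n|,|m|\le R$ and $|n-m|\ge s_0$. The terms of $V$ that depend on a single site are centered and independent from site to site. The terms $r_n\cdot\vartheta_{n-m}r_m$ are uncorrelated with them, and with one another for different unordered pairs. Thus (8) gives

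$$\Big\langle\Big|\sum_{nm}h_{nm}V_{nm}\Big|^2\Big\rangle\le C\Delta^2R\Big(\sum_{|s|\ge s_0}\tau_s\Big)^2. \tag{14}$$

### B. Removal of the amplitudes

Put $y=\eta z$ and $\tilde G=(y-K-V)^{-1}$. By (5), $AG(\zeta+y)A=(yA^{-2}-K-V)^{-1}$. This operator and $\tilde G$ both have norm at most $C/\eta$. The resolvent identity gives

$$\eta\,\|AGA-\tilde G\|\le C\sup_n|\alpha_n-1|\to0. \tag{15}$$

Now $\Gamma_{nm}=(e+r_n)(AGA)_{nm}(e+r_m)^T$, and $e+r_n\to p$ uniformly. It is therefore enough to prove $\eta\tilde G_{\kappa/\ell}\to F$, where $\tilde G_k$ is the Fourier transform of $\langle\tilde G\rangle$.

### C. Reduction to a finite segment

We construct an approximate resolvent with a partition of unity, a standard device. Take a smooth real function $\chi$, supported in $[-1,1]$, with $\sum_{b\in\mathbb Z}\chi(x-b)^2=1$. Fix an integer $L$ and put $R=L\ell$ and $\Lambda=L^{3/2}$. Constants in this subsection may depend on $z$ but not on $L$.

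Let $\chi_b(n)=\chi(n/R-b)$, let $\theta_b$ be the indicator of $|n-bR|\le R$, and set $H_b=K+\theta_bV\theta_b$. Call the segment $b$ *good* if

$$\big\|(K+\Lambda\eta)^{-1/2}\,\theta_bV\theta_b\,(K+\Lambda\eta)^{-1/2}\big\|_{\rm HS}\le\tfrac12,$$

where HS denotes the Hilbert–Schmidt norm. Compute its mean square in momentum space and use (14). Chebyshev's inequality and (12) bound the probability of a bad segment by

$$P\le CL\Big(\int_{-\pi\ell}^{\pi\ell}\frac{d\kappa'}{\Lambda+\Omega(\kappa'/\ell)/\eta}\Big)^2\le CL^{-1/2}+o(1). \tag{16}$$

Let $f$ be the plane wave of momentum $\kappa/\ell$ on a long interval, and put $f_b=\chi_bf$. Define $\psi_b=(y-H_b)^{-1}f_b$ on good segments and $\psi_b=0$ on bad ones. Then $\|\psi_b\|\le C\|f_b\|/\eta$.

On a good segment, $K\le2H_b+\Lambda\eta$. Since $(\psi_b,H_b\psi_b)=y\|\psi_b\|^2-(\psi_b,f_b)$, we obtain

$$(\psi_b,K\psi_b)\le C\Lambda\|f_b\|^2/\eta. \tag{17}$$

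The vector $\psi=\sum_b\chi_b\psi_b$ leaves the residual

$$\varrho\equiv f-(y-K-V)\psi=\sum_{b\ \rm bad}\chi_b^2f+\sum_b[V,\chi_b]\theta_b\psi_b+\sum_b[K,\chi_b]\psi_b. \tag{18}$$

The first sum has mean squared norm at most $P\|f\|^2$. In the other two sums, at most six values of $b$ contribute for a given site and hopping distance.

In the second sum, $|\chi_b(n+s)-\chi_b(n)|\le C|s|/R$. Its norm is therefore at most $C\delta\|f\|/(R\eta)$. This is $o(1)\|f\|$ by (8), because $\Delta\sqrt\ell\simeq\sqrt2\,\eta\ell$.

For the third sum, write $K=\sum_{s\ge1}t_s(2-T^s-T^{-s})$, where $T$ is the shift and $|t_s|\le C\tau_s$. For any sequences $\chi$ and $\psi$,

$$\big([T^s+T^{-s},\chi]\psi\big)_n=\sum_\pm(\chi_{n\pm s}-\chi_n)(\psi_{n\pm s}-\psi_n)+(\chi_{n+s}+\chi_{n-s}-2\chi_n)\psi_n .$$

The first differences of $\chi_b$ are at most $C\min(s/R,1)$, and its second differences are at most $C\min(s^2/R^2,1)$. By (13), $\sum_s\tau_s\|(T^s-1)\psi_b\|^2\le C(\psi_b,K\psi_b)$. The Cauchy–Schwarz inequality in $s$ then bounds the norm of the third sum by

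$$CQ^{1/2}\Big[\sum_b(\psi_b,K\psi_b)\Big]^{1/2}+CQ\Big[\sum_b\|\psi_b\|^2\Big]^{1/2}\le C\frac{\sqrt\Lambda}{L}\|f\|.$$

Altogether, $\langle\|\varrho\|^2\rangle^{1/2}\le[CL^{-1/4}+o(1)]\|f\|$.

Next, $\tilde Gf=\psi+\tilde G\varrho$, and

$$(f,\psi)=\sum_{b\ \rm good}\big(f_b,(y-H_b)^{-1}f_b\big).$$

Restoring the bad segments changes the mean of this sum by at most $CP\|f\|^2/\eta$. All segments in the interior of the interval have the same mean and satisfy $\|f_b\|^2=R$. Letting the interval grow, we find

$$\Big|\eta\tilde G_{\kappa/\ell}-\frac{\eta}{R}\big\langle\big(f_0,(y-H_0)^{-1}f_0\big)\big\rangle\Big|\le CL^{-1/4}+o(1). \tag{19}$$

### D. White noise on one segment

Keep $L$ fixed. In the momentum variable $\kappa=k\ell$, regard the lattice states as functions in $L^2(\mathbb R,d\kappa/2\pi)$ supported in $|\kappa|\le\pi\ell$. The operator $\theta_0V\theta_0/\eta$ has the kernel

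$$v_\ell(\kappa_1,\kappa_2)=\frac1{\eta\ell}\sum_{|n|,|m|\le R}e^{-i\kappa_1n/\ell}\,V_{nm}\,e^{i\kappa_2m/\ell}.$$

Consider any real combination of finitely many values of $v_\ell$. It has the form $(\eta\ell)^{-1}\sum h(n/\ell,m/\ell)V_{nm}$ with smooth $h$. By (6) and (14), its variance tends to $2\int_{-L}^Lh(x,x)^2dx$.

The part with $|n-m|\ge s_0$ is uniformly small in mean square for large $s_0$, again by (14). The remainder is a sum of $O(L\ell)$ centered terms with a finite range of dependence. Each term is bounded by $C\delta/(\eta\ell)$ and has variance $O(1/\ell)$. Its cumulants of order $j\ge3$ are therefore $O[(\delta/\eta\ell)^{j-2}]$ and tend to zero.

Hence the finite-dimensional distributions of $v_\ell$ converge to those of

$$v(\kappa_1,\kappa_2)=\int_{-L}^LU(x)e^{-i(\kappa_1-\kappa_2)x}dx,\qquad \langle U(x)U(x')\rangle=2\delta(x-x'),$$

where $U$ is Gaussian white noise.

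Put $D_\ell=[1+\Omega(\kappa/\ell)/\eta]^{-1/2}$ inside the Brillouin zone and $D_\ell=0$ outside. By (12), $D_\ell\to D=(1+\kappa^2)^{-1/2}$ uniformly and in $L^2$. Equation (14) also gives $\langle|v_\ell|^2\rangle\le CL$ and $\langle|\nabla v_\ell|^2\rangle\le CL^3$.

The kernel $X_\ell=D_\ell v_\ell D_\ell$ can thus be approximated in mean square, uniformly in $\ell$, by a step function on a finite grid. Consequently $X_\ell$ converges in distribution to $X=DvD$ in the Hilbert–Schmidt norm.

The resolvent on the segment is

$$\eta(y-H_0)^{-1}=D_\ell\big[(z+1)D_\ell^2-1-X_\ell\big]^{-1}D_\ell. \tag{20}$$

The limiting bracket is $-1$ plus a compact operator. It is injective because its imaginary part is $D^2\operatorname{Im}z$, so it is invertible. The right side of (20) is therefore continuous at $(D,X)$. There it equals the resolvent of

$$\mathcal H_L=-\partial_x^2+U\,1_{[-L,L]},$$

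defined by its quadratic form. Also, $f_0/\sqrt R$ converges to $f_L(x)=L^{-1/2}\chi(x/L)e^{i\kappa x}$.

The matrix elements are bounded by $1/\operatorname{Im}z$, so their averages converge. The second term in (19) thus tends to

$$F_L(\kappa,z)=\big\langle\big(f_L,(z-\mathcal H_L)^{-1}f_L\big)\big\rangle .$$

It remains to show that $F_L\to F$ as $L\to\infty$.

## IV. SCALING SOLUTION

### A. Evaluation of the limit

We use the relation between averaged white-noise evolution and Brownian self-intersections [12], together with the Airy and Sturm–Liouville description of the Edwards polymer [13].

Let $B_t$ be Brownian motion with generator $\partial_x^2$, let $l_t(x)$ be its occupation density, and write $\mathbb E$ for its expectation. Put $I_t=\int l_t(x)^2dx$. All exponential moments of $I_t$ are finite [14].

The function $F_L$ is the Stieltjes transform of a probability measure $\mu_L$. The Feynman–Kac formula and Gaussian averaging give, for $\tau>0$,

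$$\int e^{-\tau E}d\mu_L=\int dx\,f_L^*(x)\,\mathbb E\Big[f_L(x+B_\tau)\exp\int_{|x+x'|\le L}l_\tau(x')^2dx'\Big].$$

To justify this, first smooth the noise. The smoothing is removed by the continuity of (20) and the uniform bound $\mathbb Ee^{I_{2\tau}}$ on the transform at $2\tau$.

By dominated convergence and Brownian scaling, the right side tends as $L\to\infty$ to

$$Z(\tau)=\mathbb E\exp\big(i\kappa\tau^{1/2}B_1+\tau^{3/2}I_1\big). \tag{21}$$

Since $Z(0+)=1$, the measures $\mu_L$ converge to a probability measure with Laplace transform $Z$. Hence $F_L$ has a limit, which we now show equals (10).

The function $Z$ is entire in $\tau^{1/2}$, and the limit equals $-\int_0^{i\infty}e^{\tau z}Z(\tau)\,d\tau$. In the sector $\pi/2\le\arg\tau\le2\pi/3$ we have $\operatorname{Re}\tau^{3/2}\le0$, so $|Z|\le2e^{\kappa^2|\tau|}$. For $z=e^{i\pi/3}a$ with $a$ large and positive, the contour can be turned to $\arg\tau=2\pi/3$. This gives

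$$\lim_{L\to\infty}F_L=e^{-i\pi/3}\int e^{i\kappa e^{i\pi/3}x}\,W_a(x)\,dx,\qquad W_a(x)\,dx=\int_0^\infty dt\,e^{-at}\,\mathbb E\big[e^{-I_t};B_t\in dx\big]. \tag{22}$$

We use the Ray–Knight theorem in the following form [13]. Under the measure $\int dt\,\mathbb P(\,\cdot\,;B_t\in dx)/dx$, the final occupation density at $x$ is distributed with Lebesgue measure on $(0,\infty)$. Given that value, the density evolves away from $x$ as a diffusion, independently on the two sides. Its generator is $t\partial_t^2+\partial_t$ between $x$ and $0$, and $t\partial_t^2$ on the two outer half-lines.

The weight in (22) is $\exp[-\int(l^2+al)\,dx']$. The middle interval contributes $e^{-|x|\mathcal L_a}$. Each outer half-line contributes the bounded solution of $t\varphi''=(t^2+at)\varphi$ with $\varphi(0)=1$, which is $\varphi_a$. Thus

$$W_a(x)=\int_0^\infty\varphi_a\,e^{-|x|\mathcal L_a}\varphi_a\,dt .$$

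Inserting this in (22) gives (10) for large positive $a$. The next subsection shows that (10) is analytic throughout $\operatorname{Im}z>0$. The two sides therefore agree there, which completes the proof of (9).

### B. Real energies

The term $at$ is form-bounded by $t^2$ with arbitrarily small relative bound. Hence $\mathcal L_a$ is an entire family of sectorial operators with compact resolvent, and $e^{-i\pi/3}\mathcal L_a$ generates a compact analytic semigroup. We claim that, for $\operatorname{Im}z\ge0$, every eigenvalue $\lambda$ satisfies

$$\operatorname{Re}(e^{-i\pi/3}\lambda)>0. \tag{23}$$

An eigenfunction $Y(t)$ is regular at the origin and hence entire. By Liouville–Green asymptotics [15], it decays as $\exp[-\frac23t^{3/2}+O(t^{1/2})]$ throughout $|\arg t|<\pi/3$. On the ray $t=e^{i\pi/6}s$, the eigenvalue equation becomes

$$i\,\partial_s(s\,\partial_sY)+(s^2-izs)Y=e^{-i\pi/3}\lambda Y .$$

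Multiply by $Y^*$, integrate, and take the real part:

$$\operatorname{Re}(e^{-i\pi/3}\lambda)\int|Y|^2ds=\int(s^2+s\operatorname{Im}z)|Y|^2ds>0 .$$

This proves (23). Moreover $\operatorname{Ai}(a)\neq0$ for these $z$, since its zeros are negative. Thus (10) is analytic up to and across the real axis. It is the Fourier transform of the exponentially decaying profile

$$g(x,z)=-e^{i\pi/3}\int_0^\infty\varphi_a\exp\big(-e^{-i\pi/3}|x|\mathcal L_a\big)\varphi_a\,dt. \tag{24}$$

By (9) and dominated convergence, $\eta\sum_mh(m/\ell)\langle\Gamma_{0m}(\zeta+\eta z)\rangle$ tends to $pp^T\int h(x)g(x,z)\,dx$ for every smooth, rapidly decreasing $h$ and $\operatorname{Im}z>0$.

Convergence of Stieltjes transforms implies weak convergence of the spectra. In the variable $E=(\omega-\zeta)/\eta$, the normalized absorption for any polarization not orthogonal to $p$ tends to

$$\mathcal A(E)=-\frac2\pi\operatorname{Im}\Big[e^{-i\pi/3}\int_0^\infty\varphi_a\,\mathcal L_a^{-1}\varphi_a\,dt\Big],\qquad a=e^{-i\pi/3}E. \tag{25}$$

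This is the zero-momentum spectral density of Halperin's problem [7]. Since $\mathcal A$ is analytic, its distribution function is continuous and strictly increasing, so all quantiles converge. For example, the interquartile width of the $J$ band is asymptotic to $\eta$ times that of $\mathcal A$.

### C. Coherence length and accuracy of the CPA

At $\omega=\zeta$ the operator $\mathcal L_0$ is self-adjoint. With $t=|\mathbf r|^2$, it is the radial part of the planar oscillator $-\frac14\nabla^2+|\mathbf r|^4$. Its ground state is simple and positive, so it overlaps $\varphi_0>0$. If $\lambda_0$ is its energy, (24) gives

$$\xi=\frac{\lambda_0e^{i\pi/6}}{\ell},\qquad N(\zeta)=\frac2{\lambda_0}\Big(\frac{J^2}{2\Delta^2}\Big)^{1/3}. \tag{26}$$

By analytic perturbation theory, $N=\ell/\operatorname{Re}[e^{-i\pi/3}\lambda_0(a)]$ at nearby real energies, where $\lambda_0(a)$ is the continued eigenvalue. Appendix B proves

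$$0.928<\lambda_0<0.941,\qquad 1.129<e^{i\pi/3}F(0,0)<1.146. \tag{27}$$

In our units, the scaling equation of Ref. [1] reduces to $\sigma^2(\sigma-z)=1$, with $F_{\rm CPA}=(z-\sigma-\kappa^2)^{-1}$. Its retarded root at $z=0$ is $\sigma=e^{-2\pi i/3}$. The CPA therefore replaces both numbers in (27) by $1$.

Even when supplied with the correct $\Delta$, the CPA is not exact on the scale of the line. The true band-edge absorption is larger by 12–15%. The true coherence length is $(2.14\pm0.02)\ell$, against $2\ell$ in the CPA.

## V. ILLUSTRATIVE APPLICATIONS

### A. Reflection-symmetric disorder

Reference [1] assumes that $\vartheta_s$ is diagonal in fixed axes $\parallel,\perp_1,\perp_2$, and that the disorder is invariant under reflection of each transverse axis. Choose $w=p/|p|^2$. Then $e=p$, the tensor $c$ is diagonal, and $r_n\cdot\vartheta_se=0$. Every nonzero contribution to $V$ has its variance controlled by (6), so the first condition in (8) holds automatically.

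Write $\hat\vartheta_\parallel=\hat\vartheta^\parallel(0)$, and let

$$a_2=\operatorname{Var}\epsilon_n,\qquad b_2=\operatorname{Cov}(\epsilon_n,p_n^\parallel),\qquad c_2^j=\operatorname{Var}p_n^j .$$

Linearizing (4) gives

$$\Delta^2\simeq a_2+4c_2^\parallel\hat\vartheta_\parallel^2|p|^2+4b_2\hat\vartheta_\parallel|p|+2\sum_{i=1,2}\sum_{s\ne0}\big(c_2^{\perp_i}\vartheta_s^{\perp_i}\big)^2. \tag{28}$$

This holds when the right side is at least $c_0(a_2+c_2^\parallel)$. Otherwise one uses (6) directly.

The formula of Ref. [1] consists of the first two terms. The third describes energy-dipole correlations. The fourth describes simultaneous transverse displacements of two molecules.

The third term can remove the broadening altogether. Suppose that only the dipole lengths fluctuate and that $\epsilon_n=\zeta-\hat\vartheta_\parallel|p_n|^2$. Then $V=0$. Equation (15) gives $\eta\bar\Gamma_0(\zeta+\eta z)\to pp^T/z$ for *any* choice of the scale $\eta$. The line is thus infinitely narrow on the scale of the width predicted in Ref. [1].

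### B. Purely orientational disorder

Take $\vartheta_s=v_s\operatorname{diag}(1,1,-2)$, with the chain along the third axis, and

$$p_n=\cos\phi_n\,(\sin\theta,0,\cos\theta)+\sin\phi_n\,(0,1,0).$$

Let $\phi_n$ be uniform on $(-\Phi,\Phi)$, and assume $\beta=3\cos^2\theta-1>0$. This is the example of Ref. [1].

With $w=p$ we have $\alpha_n=\cos\phi_n$, $r_n=(0,\tan\phi_n,0)$ and $r_n\cdot\vartheta_se=0$. Equation (6) becomes

$$\Delta^2=\zeta^2\operatorname{Var}(\tan^2\phi_n)+2\langle\tan^2\phi_n\rangle^2\sum_sv_s^2\simeq\Phi^4\Big[\frac{4\beta^2}{45}\Big(\sum_sv_s\Big)^2+\frac29\sum_sv_s^2\Big]. \tag{29}$$

Both conditions (8) hold, with $\delta=O(\Delta)$. The pair term is of the same order in $\Phi$ as the single-site term.

For nearest-neighbor coupling, $v_{\pm1}=1$ and $J=2\beta$. Then

$$\eta\simeq\Big[\frac{4(4\beta^2+5)^2}{2025\,\beta}\Big]^{1/3}\Phi^{8/3},\qquad N(\zeta)\simeq\frac2{\lambda_0}\Big[\frac{45\beta^2}{2(4\beta^2+5)}\Big]^{1/3}\Phi^{-4/3}. \tag{30}$$

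This energy scale exceeds the one obtained from the analytic disorder parameter of Ref. [1] by the factor $[1+5/(4\beta^2)]^{2/3}$. At two of the tilts studied there, $\theta=0.26$ and $0.78$, the factor is $1.24$ and $3.2$. It diverges as $\theta$ approaches the magic angle, where $\beta=0$.

For the full dipolar coupling $v_s=|s|^{-3}$, Eqs. (7) and (29) give, with explicit prefactors,

$$\eta\propto\Phi^{8/3}|\ln\Phi|^{-1/3},\qquad N(\zeta)\propto\Phi^{-4/3}|\ln\Phi|^{2/3}. \tag{31}$$

### C. Generic disorder and experimental relevance

Without any symmetry, linearization of (6) gives

$$\Delta^2\simeq\operatorname{Var}\big[\epsilon_n+2p_n\cdot\hat\vartheta(0)p\big]. \tag{32}$$

This is valid whenever the right side is at least $c_0$ times the total variance of $(\epsilon_n,p_n)$. The first condition in (8) then holds for every $w$, because $V_{nm}$ is centered and Lipschitz in the site variables, with constant $C\tau_{n-m}$.

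As an example, let the dipoles of Sec. V B fill a narrow cone, so that the tilt $\theta$ also fluctuates, with standard deviation $\Theta$. For $\sin2\theta\ne0$,

$$\Delta\simeq3\,|\sin2\theta|\,\Theta\sum_sv_s .$$

The linewidth then scales as $\Theta^{4/3}$, with the additional factor $|\ln\Theta|^{-1/3}$ for dipolar coupling. The exponent $8/3$ thus depends on the special geometry of Sec. V B.

A homogeneous broadening $\gamma$ comparable to $\eta$ is included in (9) by taking $\operatorname{Im}z=\gamma/\eta$. The limiting line shape is the same for all the types of disorder considered. A fit to a measured $J$ band in this regime can therefore determine $\Delta$, but cannot separate its sources.

## VI. CONCLUSIONS

The low-disorder $J$ band of a chain with random energies and transition dipoles is given by (9), with the disorder parameter (6). This replaces the CPA scaling estimates by an exact line shape and exact prefactors. It also removes the symmetry assumption and includes the dipolar coupling.

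The convergence is proved at complex energies, and for real spectra in the weak sense. We have not obtained a rate, and in the dipolar case the approach to (7) is expected to be logarithmically slow. The length (26) belongs to the limiting profile; we do not claim that the limits of low disorder and large separation commute. The weak absorption polarized orthogonally to $p$ vanishes on the scale of (9) and is not determined here.

## APPENDIX A: UNBOUNDED TAILS

Let the dipoles be bounded and let the single-site law be $(1-q)\nu+q\nu'$. Suppose that $\nu$ satisfies our assumptions, and that

$$q'=q\Big(1+\int\epsilon^2d\nu'\Big)=o(\eta^2).$$

Then (9) still holds, with $\zeta$ and $\Delta$ computed from $\nu$.

To see this, draw a Hamiltonian $H^\nu$ from $\nu$. Obtain $H$ by independently redrawing each site from $\nu'$ with probability $q$. An off-diagonal element changes by at most $C\tau_{n-m}$, and only if one of its two sites is redrawn. For any vector $\psi$ independent of the redrawing, the Cauchy–Schwarz inequality gives

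$$\langle\|(H-H^\nu)\psi\|^2\rangle\le Cq'\langle\|\psi\|^2\rangle.$$

Apply this in the identity $G-G^\nu=G(H-H^\nu)G^\nu$. The change in $\eta\bar\Gamma_k$ is $O(\sqrt{q'}/\eta)$. The dipole factors in (2) contribute a further $O(\sqrt q)$. Both tend to zero.

Gaussian energies and angles are covered by cutting them off at $\ln(1/\Delta)$ standard deviations.

## APPENDIX B: BOUNDS AT THE BAND EDGE

Let $\rho=-\operatorname{Ai}'(0)/\operatorname{Ai}(0)=0.72901\ldots$. The Airy equation gives $\mathcal L_0\varphi_0=-\varphi_0'$, and hence

$$\|\varphi_0\|^2=\rho^2,\qquad(\varphi_0,\mathcal L_0\varphi_0)=\tfrac12,\qquad\|\mathcal L_0\varphi_0\|^2=\tfrac23\rho .$$

In the normalized state $\varphi_0/\rho$, the mean and variance of $\mathcal L_0$ are

$$m=\frac1{2\rho^2}=0.94081\ldots,\qquad \sigma_0^2=\frac2{3\rho}-m^2=0.02935\ldots .$$

The variational principle gives $\lambda_0\le m$.

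The operator $-\partial_tt\partial_t+2t$ has eigenvalues $(2j+1)\sqrt2$, $j\ge0$. Since $t^2\ge2t-1$, the second eigenvalue of $\mathcal L_0$ is at least $3\sqrt2-1$. Temple's inequality [16] then yields

$$\lambda_0\ge m-\frac{\sigma_0^2}{3\sqrt2-1-m}>0.928 .$$

Finally, $e^{i\pi/3}F(0,0)=2(\varphi_0,\mathcal L_0^{-1}\varphi_0)$. This is at least $4\rho^4>1.129$ by the Cauchy–Schwarz inequality, and at most $2\rho^2/\lambda_0<1.146$. This proves (27).
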